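# Joyal's categories Θₙ are shellable and Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse proved that the category of pruned level trees and surjections is Koszul. We extend this to all trees and all morphisms: Batanin's category Ωₙ and Joyal's category Θₙ are Koszul for the word-length filtration, over every commutative ring. We also strengthen the conclusion. The factorization poset of every face map of Θₙ is CL-shellable, and so is its dual. The same holds for the posets of labelled pruned trees, which had been stated not to be CL-shellable.

## 1. Introduction

Let $1\le n\le\infty$ and let $\Bbbk$ be a commutative ring. We consider the categories
$$\Omega_n^{epi}\subset\Omega_n\subset\Theta_n^{op},$$
defined in §2 (the first only for finite $n$). The last two have all planar trees of height at most $n$ as objects. The first has only the pruned trees, whose leaves all have height $n$, and only surjective morphisms. The surjections of $\Theta_n^{op}$ are the face maps of $\Theta_n$.

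A weight-graded linear category is *Koszul* if the weight-$d$ part of its reduced bar complex has homology only in degree $d$. A filtered linear category is Koszul if its associated graded category is [Pr, PP].

### Previous results

Fresse [F], extending an acyclicity theorem of Livernet and Richter [LR], proved that $\Bbbk\Omega_n^{epi}$ is Koszul, with one bar homology class for each morphism. He deduced that the poset $\mathbf e/\Omega_n^{epi}$ of pruned trees labelled by a finite set $\mathbf e$ is Cohen–Macaulay. The remark after §1.2 of [F] asserts, without proof, that this poset has no CL-shelling unless $n$ or $|\mathbf e|$ is small.

Labelled pruned trees index the Fox–Neuwirth cells, which give a regular cell decomposition of a sphere [BZ, BlZ]. Berger [Be1] realized the objects of $\Theta_n$ as balls decomposed by their faces. The link between Koszulity and the topology of factorizations is due to Polo [Po] and Woodcock [W] for posets, and to Favero and Layeghi [FL] for categories.

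These results control the homology of factorization posets. They do not give shellability, since even PL spheres need not be shellable. To my knowledge, for $n\ge 2$, neither shellability nor Koszulity of $\Omega_n$ or $\Theta_n$ has been proved before.

### New results

**Theorem A.** *Each of the following posets is both CL-shellable and dual CL-shellable:*

1. *the poset of factorizations into two face maps of any face map of $\Theta_n$;*
2. *the poset of faces of any object of $\Theta_n$, with a bottom adjoined;*
3. *the poset $\mathbf e/\Omega_n^{epi}$ with a top adjoined, for every finite $n$ and every nonempty finite $\mathbf e$.*

*For a face map of codimension $d\geq1$, the proper part of the poset in (1) is a shellable PL sphere of dimension $d-2$.*

Part (3) disproves the remark in [F], for either convention on the order.

**Theorem B.** *Let $\mathcal C$ be $\Omega_n$ or $\Theta_n^{op}$. Tensor products are taken over the span $R$ of the identities.*

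1. *The linearized category of surjections of $\mathcal C$ is Koszul. Its bar homology has a basis $\iota(u)$ indexed by the surjections, with coproduct $\Delta\iota(u)=\sum_{u=vw}\iota(v)\otimes\iota(w)$.*
2. *The whole category $\Lambda=\Bbbk\mathcal C$, filtered by word length in elementary surjections and inclusions, is Koszul. The degree-$d$ bar homology $K_d$ of $\operatorname{gr}\Lambda$ is free on the diagrams $T\hookrightarrow M\twoheadrightarrow S$ in which $M\setminus T$ consists of leaves and $2|M|-|T|-|S|=d$. Here $|T|$ counts non-root vertices.*
3. *The complex $\Lambda\otimes K_*\otimes\Lambda$ is a projective bimodule resolution of $\Lambda$.*

Restricting (1) to pruned trees recovers Fresse's theorem. Part (3) extends his small Tor and Ext complexes to diagrams of projective $\Bbbk$-modules on all of $\Omega_n$ and $\Theta_n$.

In §6 we construct a topological version of the minimal model. We also show that for $n\ge2$ the categories of surjections have no quadratic Gröbner basis in their natural generators.

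The ordering by inversions in §3 follows Björner's shelling of Coxeter complexes [Bj2]. The weights in §4 imitate line shellings [BM]. Theorem B does not depend on §4.

### Facts about shellability

A total order on the atoms of a finite bounded graded poset is a *recursive atom ordering* if the poset has length one, or if every atom $\alpha$ satisfies the following.

- **(R1)** The interval $[\alpha,\hat1]$ has a recursive atom ordering that begins with those of its atoms which cover an atom earlier than $\alpha$.
- **(R2)** If $\psi$ lies above $\alpha$ and above an earlier atom, then some $\gamma\le\psi$ covers both $\alpha$ and an earlier atom.

Such an ordering exists if and only if the poset is CL-shellable [BW, Theorem 3.2]. This property passes to intervals and implies shellability of the order complex. Recursive coatom orderings are defined dually.

A graded poset is *thin* if every interval of length two has four elements. A bounded thin shellable poset of length $d$ has a PL $(d-2)$-sphere as its proper part. With its bottom removed, it is the face poset of a regular CW ball [DK, Bj1].

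## 2. Trees and placements

### 2.1 The categories

Trees are finite and rooted. We write $p(x)$ for the parent of $x$ and $\operatorname{ch}(C)$ for the set of children of a set $C$. A *leaf* is a non-root vertex without children. A tree is *planar* if the children of each vertex are linearly ordered. Isomorphic planar trees are identified.

To each vertex $s$ of a planar tree attach two *poles* $s^\pm$, and form the ordered list
$$s^-<(\text{children of }s)<s^+ .$$
Vertices and poles are called *sites*. Distinct sites are comparable only if they belong to the same list.

A *map* $\phi$ from a tree $X$ to a planar tree $S$ is a partial function from vertices to sites, subject to three rules.

- The root goes to the root.
- If $\phi(x)$ is a vertex $s$, we call $x$ *live*. Each child of $x$ then goes to a child or a pole of $s$.
- If $x$ is not live, $\phi$ is undefined on its children.

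If $X$ is planar, a *morphism* is a map that is weakly increasing on each set of siblings on which it is defined. To compose, put $u(s^\pm)=u(s)^\pm$ when $s$ is live for $u$, and leave $u(s^\pm)$ undefined otherwise.

Planar trees of height at most $n$, with these morphisms, form Joyal's category of finite $n$-disks, which is $\Theta_n^{op}$ [J, Be2]. The morphisms for which every vertex is live form $\Omega_n$ [Ba].

A map is *surjective* if every vertex of its target is a value. A surjective morphism $T\to S$ is called a *surjection* and has *degree* $|T|-|S|$. Every morphism factors uniquely as a surjection followed by the inclusion of a subtree containing the root.

### 2.2 Placements

A *placement* of a tree $X$ is a surjective map $\phi:X\to T_\phi$ to a planar tree. Put $\phi\le\psi$ if $\phi=u\psi$ for a morphism $u$. Such a $u$ is unique and surjective. This defines a finite poset $P(X)$, in which the elements below $\psi$ correspond to the surjections out of $T_\psi$.

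**Lemma 1.** *We have $\phi\le\psi$ if and only if the following hold wherever both maps are defined:*

- *if $\psi(x)$ is a pole, then $\phi(x)$ is a pole of the same sign;*
- *if $\psi(x)\le\psi(y)$, then $\phi(x)\le\phi(y)$.*

*Proof.* Necessity is clear. Conversely, induction on height shows that $\phi$-live vertices are $\psi$-live. It also shows that, on the $\psi$-fibre of a vertex, $\phi$ is either constant or nowhere defined. Hence $u(\psi(x))=\phi(x)$ defines a map $u$. The second condition makes $u$ a morphism, and the first gives $u\psi=\phi$ on vertices that $\psi$ sends to poles. ∎

A planar tree $T$ has two kinds of *walls*.

- An *inner wall* is a pair $(a,b)$ of adjacent siblings. A surjection $u$ out of $T$ *lies on* it if $u(a)=u(b)$ or both are undefined.
- An *outer wall* is a pair $(\ell,+)$ with $\ell$ a leaf that is a last child, or $(\ell,-)$ with $\ell$ a leaf that is a first child. A surjection $u$ *lies on* it if $u(\ell)$ is a pole of that sign or is undefined.

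The *elementary surjections* on an inner wall merge $a$ and $b$ and shuffle their lists of children. The elementary surjection on an outer wall deletes $\ell$ by sending it to the indicated pole. Each has degree one and lies on exactly one wall.

**Lemma 2.** *A surjection lies on a wall if and only if it factors through an elementary surjection on that wall. A surjection with a non-live leaf lies on a wall involving that leaf. Every non-identity surjection lies on a wall.*

*Proof.* The first statement is immediate for outer walls. A surjection $u$ factors through the merge of $(a,b)$ with shuffle $z$ exactly when it lies on $(a,b)$ and is weakly increasing or undefined along $z$. If $u$ lies on $(a,b)$, such a shuffle exists.

Let $\ell$ be a non-live leaf. If $u(\ell)$ is undefined, then $u$ lies on every wall involving $\ell$, and there is at least one. If $u(\ell)$ is a positive pole, then either $\ell$ is a last child or its next sibling has the same image. Negative poles are symmetric.

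So if $u$ lies on no wall, every vertex is live and $u$ is injective on siblings. By induction on height $u$ is injective, hence an identity. ∎

Thus $P(X)$ is graded by $|T_\phi|$, and its covers are given by elementary surjections. Its maximal elements are the planar structures on $X$, because siblings can always be ordered so as to make a given placement weakly increasing.

**Lemma 3.** *A surjection $u$ of degree two has exactly two factorizations into elementary surjections.*

*Proof.* It suffices to count the possible first steps. The degree is the number of non-live vertices plus $\sum_s(|u^{-1}(s)|-1)$, summed over target vertices. If two live non-siblings have the same image, so do their parents. This leaves the following cases.

| Form of $u$ | The two first steps |
|---|---|
| A non-live vertex and its only child | Delete the child to either pole |
| Two leaves sent to different poles | Delete either leaf |
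| Two sibling leaves sent to one pole | Merge them, or delete the outer one |
| One non-live leaf and one identified sibling pair | Delete, or merge |
| Three identified consecutive siblings | Merge either adjacent pair |
| Two disjoint identified sibling pairs | Merge either pair |
| Identified siblings $a,b$, with a child of $a$ identified with a child of $b$ | Merge $a,b$, with these two children in either order |

Except in the last row, $u$ determines the shuffle in each merge. ∎

### 2.3 Reduction of Theorem A

We prove the following in §§3–4.

**Theorem A′.** *For every tree $X$ and every $\phi\in P(X)$, the poset $P(X)_{\ge\phi}\cup\{\hat1\}$ has a recursive coatom ordering and a recursive atom ordering.*

This implies Theorem A as follows.

1. The factorization poset of a surjection $u:T\to S$ is the interval $[u,\mathrm{id}_T]$ of $P(T)$. It is thin by Lemma 3.
2. Add a new root below the root of $T$. Let $u$ be the surjection to the one-vertex tree that sends the old root to the positive pole. The factorization poset of $u$ is the poset of surjections out of $T$, with a bottom adjoined.
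3. Let $X$ consist of $|\mathbf e|$ paths of length $n$ joined at the root, and let $\phi$ map them onto a single path. The placements above $\phi$ are those with every vertex live. They form $\mathbf e/\Omega_n^{epi}$.

## 3. The recursive coatom ordering

Call a leaf *solitary* if it has no sibling. It then has two outer walls. A set $W$ of walls of $T$ is *admissible* if it has one of these forms:

- **(I)** $W$ contains only inner walls;
- **(II)** $W$ contains all inner walls, and its outer walls belong to distinct solitary leaves;
- **(III)** $W$ contains all inner walls and at least one wall of every solitary leaf.

**Proposition 4.** *Let $W$ be admissible. For every non-identity surjection $\phi$ out of $T$, the interval $[\phi,\mathrm{id}_T]$ has a recursive coatom ordering that begins with the coatoms on walls of $W$.*

*Proof.* We use induction on $|T|$. List the walls in three groups: the inner walls, then one wall of each solitary leaf, then the rest. Admissibility allows us to make $W$ an initial segment.

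Order the elementary surjections by their walls; the order within a wall is given below. For each elementary $e:T\to F$ we shall find an admissible set $W_F$ of walls of $F$ such that, for every surjection $v$ out of $F$,
$$ve\text{ factors through an elementary surjection earlier than }e\iff v\text{ lies on a wall of }W_F. \tag{$*$}$$
Restrict the order to the coatoms above $\phi$. Then $(*)$ and induction give the dual of (R1), while $(*)$ and Lemma 2 give the dual of (R2).

Let $V$ be the set of walls preceding the wall of $e$, and put $u=ve$.

**Case 1: $e$ lies on an inner wall $(a,b)$.** Then $V$ contains only inner walls. Label the children of $a$ and $b$ by distinct real numbers $\pi(c)$, so that adjacent siblings $c<c'$ form a wall of $V$ exactly when $\pi(c)>\pi(c')$. Order the shuffles by their number of $\pi$-inversions, breaking ties arbitrarily.

Let $z$ be the shuffle of $e$. Each wall of $V$ that is not between children of $a$ or of $b$ gives an inner wall of $F$, and $u$ lies on the former exactly when $v$ lies on the latter. Let $W_F$ consist of these walls together with the descents of $z$. It has type (I).

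Divide $z$ into the blocks on which $u$ is constant, using a single block if $u$ is undefined on $z$.

Suppose some block contains a descent $(c,c')$. If $c,c'$ are siblings in $T$, then $u$ lies on a wall of $V$. Otherwise, exchanging them gives an earlier shuffle through which $u$ factors.

Suppose no block contains a descent. Then $\pi$ increases on each block, so $u$ lies on no wall of $V$ among these children. Any other shuffle through which $u$ factors is obtained by permuting within blocks, and so has more inversions. This proves $(*)$.

**Case 2: $e$ lies on an outer wall**, say $(\ell,+)$. Then $F=T\setminus\{\ell\}$, and $V$ contains all inner walls. Put into $W_F$ all walls of $V$ that do not involve $\ell$; these include all inner walls of $F$. Again $u$ lies on such a wall exactly when $v$ does. At most one wall of $V$ involves $\ell$, and there are three subcases.

*(a) The leaf $\ell$ is solitary and $(\ell,-)\notin V$.* No wall of $V$ involves $\ell$, so $(*)$ holds. The wall $(\ell,+)$ is in the second group, so $W_F$ has type (II).

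*(b) The leaf $\ell$ is solitary and $(\ell,-)\in V$.* Then $u$ lies on $(\ell,-)$ exactly when $q=p(\ell)$ is not live for $v$. Add to $W_F$ all outer walls of $q$ in $F$. If $v$ lies on one of them, $q$ is not live. Conversely, if $q$ is not live, it is a leaf of $F$, and $v$ lies on a wall of $W_F$ by Lemma 2. So $(*)$ holds.

*(c) The leaf $\ell$ has an immediate left sibling $m$.* Then $u$ lies on $(m,\ell)$ exactly when $v(m)$ is a positive pole or is undefined. If $m$ is a leaf, add $(m,+)$ to $W_F$, and $(*)$ holds.

If $m$ is not a leaf, add nothing, and choose a leaf $m'$ above $m$. Since $(\ell,+)$ is in the third group, some wall involving $m'$ belongs to $V$, hence to $W_F$. If $u$ lies on $(m,\ell)$, then $v(m')$ is undefined, so $v$ lies on that wall. Again $(*)$ holds.

In (b) and (c), $V$ has type (III). The only possible new solitary leaf is $q$ or $m$ respectively, and in that event we added one of its walls. So $W_F$ has type (III). ∎

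It remains to order the coatoms of $P(X)_{\ge\phi}\cup\{\hat1\}$, which are planar structures on $X$. Label the vertices of $X$ by distinct numbers, and order the planar structures by their number of inverted sibling pairs.

By the block argument of Case 1, a placement below a planar structure $T$ is below an earlier one exactly when it lies on a descent of $T$. The descents form a set of type (I), so Proposition 4 completes the recursive coatom ordering.

## 4. The recursive atom ordering

### 4.1 Covers and diamonds

Fix $\phi$, and write $E_s=\phi^{-1}(s)$ for each site $s$. If $s$ is a vertex, call $A\subseteq E_s$ *saturated* if, for each child $t$ of $s$, the set $p(E_t)$ lies in $A$ or in its complement.

Reversing the elementary surjections shows that the covers of $\phi$ in $P(X)$, which we call *atoms*, are of two kinds.

- **The split $A$ at a vertex $s$.** Here $A$ is a proper nonempty saturated subset of $E_s$. Replace $s$ by adjacent siblings $s'<s''$ with fibres $E_s\setminus A$ and $A$. Distribute the children of $s$ accordingly, keeping their order. Vertices sent to poles keep their signs.
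- **The release $(C,J)$ at a pole $b$.** Here $\emptyset\ne C\subseteq E_b$ and $J\subseteq\operatorname{ch}(C)$. Create a leaf $t$ next to $b$ with fibre $C$. Send $J$ to $t^+$ and the rest of $\operatorname{ch}(C)$ to $t^-$.

For $\psi\ge\phi$, write $x\preceq y$ if $\psi(x)\le\psi(y)$. Lemma 1 gives two criteria.

- **(C1)** The split $A$ is below $\psi$ exactly when $A$ is an upper set of $(E_s,\preceq)$.
- **(C2)** The release $(C,J)$ is below $\psi$ exactly when both of the following hold:
  - $C$ consists of $\psi$-live vertices, and is an upper set of $E_b$ if $b$ is negative, or a lower set if $b$ is positive;
  - $J$ is an upper set of $\operatorname{ch}(C)$ containing every element that $\psi$ sends to a positive pole and none that it sends to a negative pole.

The criteria also hold for $\psi=\hat1$ if we take $\preceq$ to be equality and regard every vertex as live.

For fixed $\psi$, each of the following families is closed under union and intersection: the allowed sets $A$ at $s$, together with $\emptyset$ and $E_s$; the allowed sets $C$ at $b$, together with $\emptyset$; and the allowed sets $J$ for a given $C$. The last family is nonempty.

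If $C\subset C'$ are allowed, then $\operatorname{ch}(C)$ and $\operatorname{ch}(C'\setminus C)$ are unrelated under $\preceq$. Hence allowed sets $J$ can be restricted from $C'$ to $C$ and extended from $C$ to $C'$.

Let $\alpha$ be an atom and let $\gamma\in P(X)$ cover $\alpha$. By Lemma 3 there is exactly one other atom $\beta<\gamma$. It is given by the following table; each entry follows from (C1) or (C2) with $\psi=\gamma$.

| $\alpha$ | $\gamma$, as a cover of $\alpha$ | $\beta$ |
|---|---|---|
| split $A$ at $s$ | split $B$ at $s''$ | split $B$ |
| | split $B$ at $s'$ | split $A\cup B$ |
| | split $B$ elsewhere, saturated for $\phi$ | split $B$ |
| | split $B$ elsewhere, not saturated for $\phi$ | split $E_s\setminus A$ |
| | release $(C,J)$ | release $(C,J)$ |
| release $(C,J)$ at $b$ | split $B$ at an old vertex | split $B$ |
| | split at $t$, with $C'$ the part farther from $b$ | release $(C',J\cap\operatorname{ch}C')$ |
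| | release $(C',J')$ at $b$ | release $(C\cup C',J\cup J')$ |
| | release $(C',J')$ at $t^+$ | release $(C,J\setminus C')$ |
| | release $(C',J')$ at $t^-$ | release $(C,J\cup C')$ |
| | release at another pole | the same release |

In the fourth row the split is necessarily at $p(s)$, and it separates the parents of $A$ from those of $E_s\setminus A$.

Call two atoms below $\psi$ *adjacent* if they have a common cover below $\psi$.

**Lemma 5.** *Two distinct atoms below $\psi$ are adjacent in each of these cases:*

1. *splits at different vertices, or nested splits at one vertex;*
2. *releases at different poles;*
3. *releases $(C,J)$ and $(C',J')$ with $C\subsetneq C'$ and $J=J'\cap\operatorname{ch}C$;*
4. *releases $(C,J)$ and $(C,J')$ with $J\subsetneq J'$;*
5. *a split $A$ at $s$ and a release $(C,J)$, unless $p(C)$ meets both $A$ and $E_s\setminus A$.*

*In the exceptional case of (5), both parts of the resulting partition $C=C_1\sqcup C_2$ are allowed.*

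*Proof.* In each case take the first atom as $\alpha$ and read $\gamma$ from the table. The conditions (C1) and (C2) for $\gamma$ as a cover of $\alpha$ follow by restricting those for the second atom to a fibre of $\alpha$.

In case (4) one releases $J'\setminus J$ from $t^-$, with any allowed signs for its children. The elements of $J'\setminus J$ are $\psi$-live because both $J$ and $J'$ are allowed.

For the last assertion, vertices related by $\preceq$ have parents with equal $\psi$-images. These parents lie on the same side of $A$, so $C_1$ and $C_2$ are allowed. ∎

### 4.2 Standard orders

A set function is *modular* if it has the form $h(A)=c+\sum_{x\in A}w_x$. It then satisfies
$$h(A)+h(B)=h(A\cap B)+h(A\cup B).$$

At each site choose modular functions $\lambda,g$ on the subsets of its fibre $E$, and put $\rho=\lambda/g$. We impose the following conditions.

- At a vertex, $\lambda(\emptyset)=\lambda(E)=0$ and $g>0$. The function $\rho$ is injective and nonzero on proper nonempty subsets.
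- At a pole, $\lambda(\emptyset)=0$ and $g(C)=|C|$. The function $\rho$ is injective on nonempty subsets.

For fixed $g$, the conditions on $\rho$ exclude finitely many hyperplanes in the space of functions $\lambda$. At a vertex this holds because $g(B)1_A-g(A)1_B$ is nonconstant for distinct proper nonempty $A,B$.

Call a split *negative* or *positive* according to the sign of $\rho$. Complementary splits have opposite signs. A *standard order* lists:

1. the negative splits, by decreasing height of their vertex;
2. the releases;
3. the positive splits, by increasing height of their vertex.

We also require that the atoms at each site appear in increasing order of $\rho(A)$ or $\rho(C)$. Releases with the same $C$ must be consecutive, in an order extending inclusion of the sets $J$.

We need a supply of initial segments. Consider a set of splits at a vertex of the form $\{h<0\}$, with $h$ modular and nonzero on proper nonempty subsets. Call it

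- *small* if $h(\emptyset),h(E)\ge0$;
- *large* if $h(\emptyset),h(E)\le0$;
- *balanced* if $h(\emptyset)=h(E)=0$.

Call a set of releases at a pole *linear* if it has the form $\{(C,J):h(C)<0\}$, with $h$ modular and vanishing exactly at $\emptyset$.

**Lemma 6.** *A set of atoms of any of the following types is an initial segment of a standard order.*

- *Type $(-,k)$: balanced at vertices of height $>k$, small at height $k$, and empty at lower vertices and at all poles.*
- *Type $0$: balanced at every vertex and linear at every pole.*
- *Type $(+,k)$: balanced at vertices of height $>k$, large at height $k$, and full at lower vertices and at all poles.*

*Proof.* For a balanced set take $\lambda=h$ and $g=1$. For a linear set take $\lambda=h$.

For a small or large set, first add a tiny constant to $h$ to make the two inequalities strict. Put
$$a(A)=\Bigl(1-\frac{|A|}{|E|}\Bigr)h(\emptyset)+\frac{|A|}{|E|}\,h(E),\qquad \lambda=h-a,\qquad g=|a|.$$
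Since $a$ has constant sign, $g$ is modular. The set is now $\{\rho<-1\}$ if small and $\{\rho<1\}$ if large.

At the remaining sites choose any data. Perturb each $\lambda$ to make it generic without changing the given set. Since atoms at different sites may be interleaved freely among splits of the same sign and height, and likewise the groups of releases with fixed $C$, the given set can be listed first. ∎

We now prove, by descending induction on $\phi$, that **every standard order is a recursive atom ordering**. There is nothing to prove if $\phi$ is maximal.

Fix an atom $\alpha$, either a split $A$ or a release $(C,J)$. Let $c$ be its $\rho$-value, and put $h=\lambda-cg$ at its site. Then $h$ vanishes on $A$ or $C$. An atom at that site with a different underlying set precedes $\alpha$ exactly when $h$ is negative on that set.

### 4.3 Proof of (R1)

We may assume that $\alpha$ is not maximal. Let $\mathcal S$ be the set of covers $\gamma$ of $\alpha$ whose other atom $\beta$ precedes $\alpha$. By induction it suffices to show that $\mathcal S$ has one of the types in Lemma 6. We read this from the table.

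**Suppose $\alpha$ is a split $A$ at a vertex $s$ of height $k$.**

- At $s''$ and $s'$, the set $\mathcal S$ is defined by $B\mapsto h(B)$ and $B\mapsto h(A\cup B)$. Their end values are $(h(\emptyset),0)$ and $(0,h(E_s))$. So $\mathcal S$ is small there if $c<0$ and large if $c>0$.
- At any other vertex of height $k$, it is $\{\rho<c'\}$ for a generic $c'$ with the sign of $c$. It is again small or large accordingly.
- At higher vertices it consists of the negative splits, so it is balanced.
- At lower vertices and at poles, $\beta$ is a lower split, a release, or the split $E_s\setminus A$. All of these follow $\alpha$ if $c<0$ and precede it if $c>0$.

Thus $\mathcal S$ has type $(-,k)$ or $(+,k)$.

**Suppose $\alpha$ is a release $(C,J)$ at $b$.**

- At old vertices, $\mathcal S$ consists of the negative splits, so it is balanced.
- At $t$, it is defined by $h(C')<0$. This is balanced because $h(\emptyset)=h(C)=0$.
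- At $b$, it is defined by $h(C\cup C')=h(C')<0$, which is linear.
- It is full at $t^+$ and empty at $t^-$. Both are linear.
- At any other pole it is $\{\rho<c'\}$ for some generic $c'$, which is linear.

Thus $\mathcal S$ has type $0$.

### 4.4 Proof of (R2)

Suppose $\alpha$ and an earlier atom $\beta$ lie below $\psi$. We must find an earlier atom adjacent to $\alpha$.

**Case 1: $\alpha$ is a negative split $A$ at $s$.** Then $\beta$ is a split $B$, and by Lemma 5(1) we may assume it is at $s$. We have
$$h(A\cap B)+h(A\cup B)=h(B)<0,\qquad h(\emptyset)>0,\quad h(E_s)>0 .$$
So one of $A\cap B$ and $A\cup B$ is a proper nonempty set on which $h$ is negative. It gives an earlier split nested with $A$.

**Case 2: $\alpha$ is a release $(C,J)$.** If $\beta$ is a split, apply Lemma 5(5). In its exceptional case $h(C_1)+h(C_2)=0$, and both terms are nonzero. One is therefore negative, and Lemma 5(3) applies.

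If $\beta$ is a release $(C',J')$, Lemma 5(2) lets us assume it is at the same pole. If $C'\ne C$, modularity makes $h$ negative on $C\cap C'$ or on $C\cup C'$. That set is nonempty because $h(\emptyset)=0$. Restrict or extend $J$ and apply Lemma 5(3). If $C'=C$, then $J\cap J'\subsetneq J$, and Lemma 5(4) applies.

**Case 3: $\alpha$ is a positive split $A$ at $s$.** Write $E=E_s$. All releases precede $\alpha$. If any release lies below $\psi$, Lemma 5(5) finishes the proof, after replacing $C$ by $C_1$ if necessary. By Lemma 5(1) we may therefore assume:

$(\dagger)$ *Every atom below $\psi$ that precedes $\alpha$ is a split at $s$.*

We first observe that it suffices to find complementary splits $D$ and $E\setminus D$ below $\psi$, both different from $A$. Indeed, $h(\emptyset)$ and $h(E)$ are now negative. If $A$ meets both sets, then
$$h(A\cap D)+h(A\setminus D)=h(\emptyset)<0 .$$
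Otherwise we may assume $A\subsetneq D$, and then
$$h(D)+h\bigl(A\cup(E\setminus D)\bigr)=h(E)<0 .$$
In either case we obtain an earlier split below $\psi$ that is nested with $A$.

*Suppose $\psi=\hat1$.* Splits come in complementary pairs, one member of which is negative. So by $(\dagger)$ all atoms are splits at $s$. If there is one other than $A$ and $E\setminus A$, the observation applies. Otherwise these are the only two atoms. Any cover of $\alpha$ then covers the earlier atom $E\setminus A$, either by Lemma 3 or because that cover is $\hat1$.

*Suppose $\psi\in P(X)$.* We may assume that $\beta$ is not nested with $A$. Then $\preceq$ is not total on $E$, so $\psi$ is nonconstant on $E_{p(s)}$. Let $q$ be the ancestor of $s$ closest to the root on whose fibre $\psi$ is nonconstant. It is strictly below $s$, and $\psi(E_q)$ is a set of siblings.

Colour red the elements of $E_q$ with the largest $\psi$-value, and colour the others blue. Let descendants in $X$ inherit the colour. Call a vertex of $T_\phi$ *mixed* if its fibre contains both colours. The vertex $q$ is mixed.

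Let $m$ be any mixed vertex with no mixed child. The red part of $E_m$ is saturated and is an upper set, so it gives a split below $\psi$. If $m=q$, this split precedes $\alpha$, contradicting $(\dagger)$. So $m$ is strictly above $q$. There the two colours are unrelated under $\preceq$, so the blue part also gives a split below $\psi$. One of the two splits is negative, and $(\dagger)$ forces $m=s$.

Hence the colour classes in $E$ are complementary splits below $\psi$, and $s$ is the only mixed child of $p(s)$. If $A$ is not a colour class, the observation applies.

If $A$ is a colour class, then in $\alpha$ no child of $p(s)$ is mixed. The red part of $E_{p(s)}$ is thus an upper set that is saturated for $\alpha$ but not for $\phi$. By the fourth row of the table, $\alpha$ is adjacent to the negative split $E\setminus A$.

This proves (R2), and with it Theorems A′ and A. ∎

## 5. Proof of Theorem B

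### 5.1 Surjections

The reduced bar complex of the category of surjections splits according to the composite $u$ of a string. Suppose $u:T\to S$ has degree $d\ge1$. Its summand is the augmented chain complex of the open interval $(u,\mathrm{id}_T)$, shifted up by two. By Theorem A its homology is $\Bbbk$, concentrated in degree $d$.

If $u$ belongs to $\Omega_n$ or to $\Omega_n^{epi}$, so do the factors in any factorization of $u$ into surjections. The same conclusion therefore holds in these categories.

By Theorem A(2) and thinness, the surjections out of $T$ index the cells of a regular CW ball $B_T$. A surjection $T\to F$ identifies $B_F$ with a closed cell of $B_T$, compatibly with composition. Orient each ball, and let $\operatorname{sgn}(e)=\pm1$ be the incidence number of an elementary surjection $e$.

Since $\partial^2=0$, the two factorizations in Lemma 3 have opposite products of signs. Hence Fresse's formula
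$$\iota(u)=\sum_{u=e_1\cdots e_d}\operatorname{sgn}(e_1)\cdots\operatorname{sgn}(e_d)\,[e_1|\cdots|e_d]$$
defines a cycle. Its coefficients are $\pm1$, so it is a fundamental cycle of the sphere. Deconcatenation gives the stated coproduct. This proves (1).

### 5.2 Inclusions

The factorizations of an inclusion $T\subseteq M$ of degree $d=|M|-|T|\geq1$ form the lattice of order ideals of the poset $M\setminus T$.

If $M\setminus T$ consists of leaves, this lattice is Boolean and its proper part is a $(d-2)$-sphere. Otherwise the join of its atoms is not the top, so its proper part is contractible by the crosscut theorem. The category of inclusions is therefore Koszul, with one class for each inclusion that adds only leaves.

### 5.3 All morphisms

For $f:T\to S$ put
$$l^+(f)=|S|-|\operatorname{im}f|,\qquad l^-(f)=|T|-|\operatorname{im}f|,\qquad l=l^++l^-.$$
For any morphism $f'$ out of $S$ we have
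$$|\operatorname{im}f'|-|\operatorname{im}f'f|\le|S|-|\operatorname{im}f|.$$
So $l^+$ and $l^-$ are both subadditive.

Every $f$ is a product of $l^-(f)$ elementary surjections and $l^+(f)$ elementary inclusions, each adding one leaf. Thus $l$ is the word length. The associated graded category $G=\operatorname{gr}\Lambda$ has the morphisms as a basis. The product of two morphisms is their composite if the lengths add, and is zero otherwise. It is bigraded by $(l^+,l^-)$.

Let $I$ and $U$ be the subcategories of $G$ spanned by inclusions and by surjections. Unique factorization gives $G=I\otimes U$, so $G$ is projective as a right $U$-module. Killing the part with $l^->0$ gives a homomorphism $G\to I$, and $I\cong G\otimes_U R$ as a left $G$-module. Therefore
$$\operatorname{Tor}^G_j(R,I)\cong\operatorname{Tor}^U_j(R,R).$$

By §5.1 this module is $\Bbbk$-free and concentrated in bidegree $(0,j)$. In particular the right action of $I$ on it factors through $R$. The change-of-rings spectral sequence thus reads
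$$E^2_{ij}=\operatorname{Tor}^I_i\bigl(\operatorname{Tor}^G_j(R,I),R\bigr)=\operatorname{Tor}^U_j(R,R)\otimes\operatorname{Tor}^I_i(R,R)\ \Longrightarrow\ \operatorname{Tor}^G_{i+j}(R,R).$$

By §5.2, $E^2_{ij}$ lies in bidegree $(i,j)$. The differentials preserve bidegree, so they vanish, and the bigrading leaves no extension problem. Hence $\operatorname{Tor}^G_d(R,R)$ has weight $d$ and has the stated basis. This proves (2).

### 5.4 The resolution

Let $V$ be the span of the morphisms of length one. By (2), $K_d\subseteq V^{\otimes d}$ consists of the tensors killed by each multiplication in $G$ of two adjacent factors.

Since $l(f)\equiv|T|+|S|\pmod 2$, a composite of two morphisms of length one either has length two or is an identity. So the product $V\otimes V\to\Lambda/R$ agrees with the product in $G$.

The inner faces of the normalized bar resolution $\Lambda\otimes(\Lambda/R)^{\otimes *}\otimes\Lambda$ therefore vanish on $K_*$. Hence $\Lambda\otimes K_*\otimes\Lambda$ is a subcomplex, with differential induced by
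$$a[v_1|\cdots|v_d]b\ \longmapsto\ av_1[v_2|\cdots|v_d]b+(-1)^d\,a[v_1|\cdots|v_{d-1}]v_db .$$

Filter both complexes by total length. The associated graded map is the inclusion of $G\otimes K_*\otimes G$ into the bar resolution of $G$. In each total weight, filter again by the weight of the two outer factors. This finite filtration reduces the map to the inclusion of $K_*$ into the reduced bar complex of $G$, tensored with free modules. That inclusion is a quasi-isomorphism by (2).

The length filtration is bounded below and exhaustive, so the original inclusion is a quasi-isomorphism too. Each $K_d$ is $\Bbbk$-free, so the terms are projective bimodules. This proves (3). ∎

## 6. Two complements

Fresse's minimal dg model has one generator in degree $d-1$ for each surjection of degree $d$. The same count can be achieved with topological cells.

**Corollary 7.** *The Boardman–Vogt resolution of the category of surjections of $\Theta_n^{op}$, of $\Omega_n$, or of $\Omega_n^{epi}$ is obtained by freely attaching one $(d-1)$-cell for each surjection of degree $d\ge1$.*

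*Proof.* The component over $u:T\to S$ consists of the functions from the open interval $(u,\mathrm{id}_T)$ to $[0,1]$ whose support is a chain. The decomposable morphisms are the functions that attain the value $1$, and cutting at those values gives the unique factorization into indecomposables.

By rescaling, the decomposable subspace is homeomorphic to the order complex of the interval, and the component is the cone on it. By Theorem A this pair is $(D^{d-1},S^{d-2})$. ∎

**Proposition 8.** *For $n\ge2$, none of these three categories of surjections has a quadratic Gröbner basis in the elementary surjections.*

*Proof.* Such a basis would select one of the two factorizations of each surjection of degree two. Every surjection would then have exactly one *normal* elementary factorization, meaning one in which each consecutive pair is selected.

Let $T$ have two vertices $a<b$ of height one, with leaves $c_1<c_2$ over $a$ and $d_1<d_2$ over $b$. Let $u$ identify $a$ with $b$, and $c_i$ with $d_i$ for $i=1,2$. It has degree three.

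Every elementary factorization of $u$ begins by merging $a$ and $b$. There are four possible merges $e$, according to the orders chosen on $\{c_1,d_1\}$ and on $\{c_2,d_2\}$. All four leave the same surjection $v$, which merges the first two and the last two of four sibling leaves.

Let $v=e''e'$ be its selected factorization. The composite $e'e$ forgets one of the two chosen orders and remembers the other. So the four words $e'e$ are all the factorizations of two surjections of degree two, and exactly two of these words are selected. Hence $u$ has two normal factorizations, a contradiction.

For pruned trees of height $n>2$, add a path of length $n-2$ below the roots. ∎
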